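\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\CompOrd}{\mathsf{CompOrd}}
\newcommand{\MetCH}{\mathsf{MetCH}_{\mathsf{sep}}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the equational presentations of\\ the dual of compact ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

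\begin{document}
\maketitle

\begin{abstract}
We classify the varieties of algebras that are dually equivalent to the category of Nachbin's compact ordered spaces.
They arise from the injective objects with at least two points, and we prove that a compact ordered space is injective if, and only if, it is a bicontinuous lattice whose underlying space is an absolute retract.
For metrisable spaces, the last condition amounts to connectedness.
The same method applies to Priestley spaces and to metric compact Hausdorff spaces.

For the unit interval, we then determine all adequate choices of primitive operations, which solves a problem of M.~Abbadini.
A set of order-preserving continuous operations is adequate if, and only if, it preserves neither $\max$, nor $\min$, nor any non-trivial closed binary relation.
This is an analogue for the continuum of Rosenberg's completeness theorem.
We also obtain unordered counterparts: for instance, a clone of continuous operations on the interval that approximately interpolates at any three points does so at any finite number of points.
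\end{abstract}

\section{Introduction}

In 1969, T.-K.~Hu showed that Boolean algebras are not the only algebras dual to Stone spaces.
Call a non-trivial finite algebra \emph{primal} if every finitary operation on it is a term operation.
Each primal algebra generates a variety dual to Stone spaces \cite{Hu69}, and no other finitary variety has this property \cite{Hu71}.
In 1970, I.~G.~Rosenberg determined which sets of operations make a finite set primal: those that preserve no relation from six explicit families \cite{Ros70}.
Together, the two theorems list the finitary equational presentations of the dual of Stone spaces.
The first gives the possible \emph{dualising objects}, and the second the possible \emph{primitive operations}.

Above dimension zero, infinitary operations are needed, and the literature offers individual presentations.
A finite one for compact Hausdorff spaces is due to V.~Marra and L.~Reggio \cite{MR17}.
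For the category $\CompOrd$ of compact ordered spaces \cite{Nac65}, D.~Hofmann, R.~Neves and P.~Nora proved that the dual is a quasivariety \cite{HNN18}.
M.~Abbadini showed that it is a variety \cite{Abb19,AR20} and axiomatised it in his thesis \cite{Abb}; see \cite{BM26} for dualities based on other operations.
Most recently, Abbadini and Hofmann found a dualising object for separated metric compact Hausdorff spaces \cite{AH26}.
The presentation in \cite{Abb} rests on the interval $I=[0,1]$ and on a particular choice of operations, and the thesis closes with the problem of identifying all the other adequate choices \cite[Chapter~8]{Abb}.

Our aims are to prove analogues of (i) Hu's theorem and (ii) Rosenberg's theorem for compact ordered spaces, thereby solving this problem.

In Section~\ref{s:objects}, we determine all varieties dual to $\CompOrd$, in any arity.
Their dualising objects are exactly the non-trivial bicontinuous lattices carried by an absolute retract (Theorem~\ref{t:varieties}).
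Those of countable rank come from the non-trivial connected metrisable bicontinuous lattices.
The key fact is that one explicit formula turns topological extensions into order-preserving ones (Theorem~\ref{t:injective}).
In Section~\ref{s:metric}, a variant of the formula gives all dualising objects in the metric setting of \cite{AH26} (Theorem~\ref{t:metric}).

In Section~\ref{s:operations}, we turn to operations.
A set $F$ of operations yields a duality precisely when its terms are uniformly dense among all order-preserving continuous operations (Proposition~\ref{p:adequate}).
Our main result on this question (Theorem~\ref{t:completeness}) says that, on $I$, this happens if, and only if,
\begin{quote}
$F$ preserves neither $\max$, nor $\min$, nor any closed binary relation other than $\emptyset$, $=$, $\leq$, $\geq$ and $I^2$.
\end{quote}
Nothing is assumed about $F$: it need not contain lattice operations, an addition or constants, and its members need not be smooth.
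On a finite set, Rosenberg's criterion needs relations whose arity grows with the size of the set.
On the continuum, connectedness brings the arity down to three.

Section~\ref{s:unordered} treats compact Hausdorff spaces.
For arbitrary continuous operations on $I$, interpolation at three points implies interpolation at any finite number of points (Theorem~\ref{t:three}).
For operations that are monotone in each variable, in either direction, we obtain a criterion for uniform density (Theorem~\ref{t:unate}).

We close with a comparison with earlier work.
The injective partially ordered sets are the complete lattices \cite{BB67}, and the injective $T_0$-spaces are the continuous lattices \cite{Sco72}.
The finite injective Priestley spaces are the finite lattices \cite{Bal67}.
That connected metrisable lattices of the kind considered here are absolute retracts is classical \cite{Woj39,McW69}.
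Our extension formula has the shape of the max--min formula of isotonic regression \cite{ABERS55}.

As for operations, B.~Larose gave a completeness criterion for order-preserving operations on a finite chain \cite{Lar94}, and Rosenberg and L.~Szab\'o studied interpolation on infinite discrete sets \cite{RS84}.
From the finite theory we borrow the extraction of Boolean gates from a failure of preservation, and the use of three corners of a rectangle, familiar from the theorems of S{\l}upecki and Yablonskii.
Theorems of Stone--Weierstrass type fix some operations in advance: lattice operations \cite{Sto48}, multiplication and complement \cite{Jew63}, or a linear structure \cite{dLK63}.
Proposition~\ref{p:lattice} is a routine result of this kind.
To the best of our knowledge, the six theorems announced above are new.

\section{Background}

A \emph{compact ordered space} is a compact space with a closed partial order, and a \emph{morphism} is an order-preserving continuous map.
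An \emph{embedding} is an order-reflecting morphism.
An object $L$ is \emph{injective} if morphisms into $L$ extend along embeddings.
As in \cite{Abb}, varieties may be infinitary and are required to have free algebras, so they are the categories monadic over $\Set$.

\begin{theorem}[{\cite{Nac65,HNN18,AR20}; see \cite[Chapters 1 and 2]{Abb}}]\label{t:known}\leavevmode
\begin{enumerate}
\item In $\CompOrd$, the regular monomorphisms are the embeddings and the epimorphisms are the surjections.
\item The interval $I$ is injective, and every compact ordered space embeds in a power of $I$.
\item The category $\CompOrd^\op$ is complete, cocomplete and Barr-exact.
\end{enumerate}
\end{theorem}

\begin{definition}
A compact ordered space $L$ is a \emph{dualising object} if the functor $\hom(-,L)\colon\CompOrd^\op\to\Set$ is monadic.
\end{definition}

In a cocomplete Barr-exact category, an object represents a monadic functor to $\Set$ exactly when it is a regular projective regular generator \cite[Theorem~4.4.5]{Bor94}.
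Hence $L$ is dualising if, and only if, it is injective and every compact ordered space embeds in a power of $L$.

In this case, let $\Sigma_L$ be the signature consisting of all morphisms $L^\kappa\to L$, and let $\mathsf V_L$ be the class of isomorphic copies of subalgebras of powers of $\langle L;\Sigma_L\rangle$.
Then $\mathsf V_L$ is a variety, and $\hom(-,L)$ is a dual equivalence from $\CompOrd$ to $\mathsf V_L$ \cite[Chapter~2]{Abb}.
Conversely, every variety dual to $\CompOrd$ is term-equivalent to some $\mathsf V_L$: take for $L$ the dual of the free algebra on one generator.

An \emph{absolute retract} is a retract of a power of the topological space $I$.
By Tietze's theorem, a continuous map into an absolute retract extends from any closed subspace of a compact Hausdorff space.
We write $\exp L$ for the space of non-empty closed subsets of $L$ with the Vietoris topology.

\begin{theorem}[Wojdys{\l}awski \cite{Woj39}]\label{t:woj}
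If $L$ is a non-empty compact, connected, locally connected metrisable space, then $\exp L$ is an absolute retract.
\end{theorem}

\section{The varieties dual to compact ordered spaces}\label{s:objects}

\subsection{Bicontinuous lattices}

\begin{definition}
A \emph{bicontinuous lattice} is a non-empty compact ordered space $L$ in which every non-empty closed subset has a supremum and an infimum, and the maps $\sup,\inf\colon\exp L\to L$ are continuous.
\end{definition}

Such an $L$ has bounds $\bot$ and $\top$, and its binary operations $\lor$ and $\land$ are continuous.
These are the linked bicontinuous lattices of \cite[Chapter~VII]{GHK03}, although we shall not use this fact.
Powers of $I$ are examples.

\begin{lemma}\label{l:basic}
Let $L$ be a bicontinuous lattice.
\begin{enumerate}
\item If $\varphi\colon W\times K\to L$ is continuous and $K$ is compact and non-empty, then $w\mapsto\sup_{k\in K}\varphi(w,k)$ and $w\mapsto\inf_{k\in K}\varphi(w,k)$ are continuous.
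\item Every point of $L$ has a neighbourhood base consisting of intervals $[a,b]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item holds because $w\mapsto\varphi[\{w\}\times K]$ is a continuous map into $\exp L$.

For the second, let $U$ be an open neighbourhood of $x$.
The closed neighbourhoods $K$ of $x$ form a net converging to $\{x\}$ in $\exp L$, so $\inf K$ and $\sup K$ converge to $x$.
Suppose that each $[\inf K,\sup K]$ has a point outside $U$.
A cluster point $z\notin U$ of these points then satisfies $x\leq z\leq x$, a contradiction.
\end{proof}

\subsection{Injective compact ordered spaces}

\begin{theorem}\label{t:injective}
A compact ordered space is injective if, and only if, it is a bicontinuous lattice and its underlying space is an absolute retract.
\end{theorem}

\begin{proof}
Regard the space $L$ as a closed subspace of $Q=I^\kappa$ with the induced order.
By Theorem~\ref{t:known}, $L$ is injective exactly when there is an order-preserving continuous retraction of $Q$ onto $L$.

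Suppose that $\rho$ is such a retraction.
Then $L$ is an absolute retract.
Let $K\in\exp L$, and let $m$ be its supremum in $Q$.
The point $\rho(m)$ is an upper bound of $K$.
Any upper bound $y\in L$ of $K$ satisfies $m\leq y$, and hence $\rho(m)\leq y$.
So $\rho(m)$ is the supremum of $K$ in $L$, and it depends continuously on $K$.
Infima are treated dually.

Conversely, let $L$ be a bicontinuous lattice and an absolute retract.
Choose a continuous retraction $s\colon Q\to L$, not necessarily order-preserving.
Consider the closed subsets
\[
Z_1=\{(a,y)\in Q\times L\mid a\leq y\},\qquad Z_2=\{(y,b)\in L\times Q\mid y\leq b\}
\]
of $Q\times Q$.
Using the meet of $L$, set
\[
r(a,y)=s(a)\land y\ \text{ on } Z_1,\qquad r(y,b)=y\ \text{ on } Z_2.
\]
A point of $Z_1\cap Z_2$ is a pair $y\leq y'$ in $L$, and both formulas give $y$ there.
Thus $r$ is continuous on $Z_1\cup Z_2$, and it extends to a continuous map $r\colon Q\times Q\to L$.
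For $x\in Q$, define
\begin{equation}\label{e:formula}
g(x)=\sup_{a\leq x}\ \inf_{b\geq x}\ r(a,b),
\end{equation}
where $a$ and $b$ range over $Q$, and the supremum and infimum are computed in $L$.

As $u$ and $v$ range over $Q$, the points $x\land u$ and $x\lor v$, computed in $Q$, range over the admissible $a$ and $b$.
Hence two applications of Lemma~\ref{l:basic}(1) show that $g$ is well defined and continuous.
When $x$ increases, the supremum runs over a larger set and each infimum over a smaller one.
So $g$ is order-preserving.

Finally, let $y\in L$.
For every $a\leq y$, the infimum in \eqref{e:formula} is at most $r(a,y)\leq y$.
For $a=y$ it equals $y$, because $r(y,b)=y$ for all $b\geq y$.
Therefore $g(y)=y$.
\end{proof}

\begin{corollary}\label{c:metrisable}
A metrisable compact ordered space is injective if, and only if, it is a connected bicontinuous lattice.
\end{corollary}

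\begin{proof}
Absolute retracts are connected.
Conversely, let $L$ be a connected metrisable bicontinuous lattice.
Each interval $[a,b]$ is the image of $L$ under $z\mapsto(z\lor a)\land b$, so it is connected.
By Lemma~\ref{l:basic}(2), $L$ is locally connected.
The maps $x\mapsto\{x\}$ and $\sup$ exhibit $L$ as a topological retract of $\exp L$.
Now apply Theorems~\ref{t:woj} and~\ref{t:injective}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{t:injective} works unchanged for Priestley spaces, with $\{0,1\}$ in place of $I$ and retracts of Cantor cubes in place of absolute retracts.
In dual terms, a bounded distributive lattice is projective if, and only if, its Priestley space is a bicontinuous lattice and its free Boolean extension is projective.
\end{remark}

\subsection{Main result: the dualising objects}

A variety has \emph{countable rank} if each term depends on at most countably many variables.

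\begin{theorem}\label{t:varieties}
Up to term-equivalence, the varieties dually equivalent to $\CompOrd$ are the varieties $\mathsf V_L$, where $L$ is a bicontinuous lattice with at least two points whose underlying space is an absolute retract.
Those of countable rank are the $\mathsf V_L$ with $L$ a connected metrisable bicontinuous lattice with at least two points.
\end{theorem}

\begin{proof}
A dualising object is injective and has at least two points.
Conversely, let $L$ be injective with at least two points.
The map $0\mapsto\bot$, $1\mapsto\top$ extends to a morphism $\gamma\colon I\to L$.
If $x\not\leq y$ in a compact ordered space $X$, some morphism $h\colon X\to I$ has $h(x)=1$ and $h(y)=0$, and then $\gamma h(x)\not\leq\gamma h(y)$.
So $X$ embeds in a power of $L$, and $L$ is dualising.
The first statement now follows from Theorem~\ref{t:injective}.

If $L$ is metrisable, every continuous map $L^\kappa\to L$ depends on countably many coordinates, by uniform continuity.
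Conversely, suppose that $\mathsf V_L$ has countable rank.
Take a retraction $\rho\colon I^\kappa\to L$ in $\CompOrd$, and a morphism $\varphi\colon L\to I$ with $\varphi(\bot)=0$ and $\varphi(\top)=1$.
Since $L$ is connected, $\varphi$ is surjective.
The operation $\rho\circ\varphi^\kappa\colon L^\kappa\to L$ depends on countably many coordinates, hence so does $\rho$.
Thus $L$ is a continuous image of a countable power of $I$, and is metrisable.
We conclude by Corollary~\ref{c:metrisable}.
\end{proof}

If $L$ is totally ordered, the map $\gamma$ above is surjective.
So $L$ is then a connected metrisable compact chain, and $L\cong I$.
In particular, connectedness does not suffice in the non-metrisable case, as the closed long ray shows.
On the other hand, dualising objects need not be distributive, or even modular.

\begin{example}
Let $D$ be a non-trivial finite lattice, and set
\[
L=\{p\in I^D\mid p(\bot)=1\text{ and } p(a\lor b)=p(a)\land p(b)\text{ for all }a,b\in D\}.
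\]
Infima in $L$ are computed coordinatewise.
The supremum of $K\in\exp L$ sends $a$ to
\[
\max\Big\{\min_{s\in S}\ \max_{p\in K}\ p(s)\ \Big|\ \emptyset\neq S\subseteq D,\ a\leq\textstyle\bigvee S\Big\},
\]
so it is continuous in $K$.
The path $t\mapsto\max\{p,t\}$ joins $p$ to the top of $L$.
Hence $L$ is dualising.
The characteristic functions of the principal ideals of $D$ form a sublattice of $L$ isomorphic to $D$.
\end{example}

\section{The metric case}\label{s:metric}

An object of $\MetCH$ is a compact Hausdorff space with a lower semicontinuous map $d$ into $[0,\infty]$ that vanishes on the diagonal, satisfies the triangle inequality, and is such that $d(x,y)=d(y,x)=0$ implies $x=y$.
Morphisms are the non-expansive continuous maps.
Each object is a compact ordered space, with $x\leq y$ when $d(y,x)=0$.

We use the following results of \cite{AH26}.
The dual of $\MetCH$ is a variety, and the regular monomorphisms are the isometric embeddings.
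The intervals $[0,n]$, with $d(u,v)=\max\{v-u,0\}$, are injective, and every object embeds in a product of them.
Dualising objects are defined as before.

\begin{definition}
An object $L$ of $\MetCH$ is \emph{bicontinuous} if it is a bicontinuous lattice and there are continuous maps $(x,t)\mapsto x^{+t}$ and $(x,t)\mapsto x^{-t}$ from $L\times[0,\infty]$ to $L$ such that
\begin{equation}\label{e:shift}
d(y,x)\leq t\iff x\leq y^{+t}\iff x^{-t}\leq y,\qquad\quad (x^{-u})^{-t}=x^{-(u+t)}.
\end{equation}
\end{definition}

It follows that both maps are order-preserving in $x$, that $x^{-0}=x$ and $x^{+\infty}=\top$, and that $(x^{+u})^{+t}=x^{+(u+t)}$.
A product of intervals $[0,n]$ is bicontinuous, with truncated addition and subtraction.

\begin{theorem}\label{t:metric}
An object $L$ of $\MetCH$ is injective if, and only if, it is bicontinuous and its underlying space is an absolute retract.
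It is dualising if, and only if, in addition $d(\bot,\top)=\infty$.
\end{theorem}

\begin{proof}
Embed $L$ in a product $Q$ of intervals $[0,n]$.
Injectivity amounts to the existence of a non-expansive continuous retraction $Q\to L$.

Let $\rho$ be such a retraction.
As in Theorem~\ref{t:injective}, $L$ is a bicontinuous lattice and an absolute retract.
We claim that $\rho(x^{+t})$ and $\rho(x^{-t})$ are the required shifts on $L$.
Let $x,y\in L$.
If $d(y,x)\leq t$, then $x^{-t}\leq y$, so $\rho(x^{-t})\leq y$.
The converse holds because $d(\rho(x^{-t}),x)\leq t$.
The shift $\rho(x^{+t})$ is handled dually.
In the same way, $d(y,x)\leq u+t$ is equivalent to $d(y,\rho(x^{-u}))\leq t$, which gives the last identity in \eqref{e:shift}.

Conversely, let $L$ be bicontinuous and let $s\colon Q\to L$ be a continuous retraction.
On two closed subsets of $Q\times Q\times[0,\infty]$, define, with the operations of $L$,
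\[
\begin{aligned}
r(a,y,t)&=s(a)\land y^{+t}&&\text{if } y\in L\text{ and } d(y,a)\leq t,\\
r(y,b,t)&=y&&\text{if } y\in L\text{ and } d(b,y)\leq t.
\end{aligned}
\]
The formulas agree on the overlap, so $r$ extends continuously to $Q\times Q\times[0,\infty]$.
Set
\[
m(x;a,u)=\inf\{r(a,b,u+v)\mid d(b,x)\leq v\},\qquad
g(x)=\sup\{m(x;a,u)^{-u}\mid d(x,a)\leq u\}.
\]
The admissible points have the form $a=x^{+u}\land a'$ and $b=x^{-v}\lor b'$, with $a',b'\in Q$ and $u,v\in[0,\infty]$ arbitrary.
Hence $g$ is continuous by Lemma~\ref{l:basic}(1).
For $y\in L$ and $d(y,a)\leq u$ we have $m(y;a,u)\leq r(a,y,u)\leq y^{+u}$, and $m(y;y,0)=y$.
Thus $g(y)=y$.

Now let $d(x',x)\leq w$ and $d(x,a)\leq u$, so that $d(x',a)\leq u+w$.
Since $d(b,x')\leq v$ implies $d(b,x)\leq v+w$, we have $m(x;a,u)\leq m(x';a,u+w)$.
Therefore
\[
\big(m(x;a,u)^{-u}\big)^{-w}\leq m(x';a,u+w)^{-(u+w)}\leq g(x').
\]
It follows that $g(x)\leq g(x')^{+w}$, i.e.\ $d(g(x'),g(x))\leq w$.
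So $g$ is non-expansive.

For the last statement, let $L$ be injective.
All its distances are at most $d(\bot,\top)$, so $L$ is not dualising if this number is finite.
Suppose that it is infinite.
Then $d(\bot,\bot^{+t})=t$ for all finite $t$.
Indeed, if this distance were $u<t$, we would have $\bot^{+u}=\bot^{+(u+k(t-u))}$ for all integers $k\geq0$.
By continuity $\bot^{+u}=\top$, whence $d(\bot,\top)\leq u$.

Given distinct points $x,y$ of an object $X$ and a finite $t\leq d(x,y)$, the assignment $x\mapsto\bot$, $y\mapsto\bot^{+t}$ is non-expansive, so it extends to $X$.
Hence $X$ embeds in a power of $L$.
\end{proof}

\section{Complete sets of operations}\label{s:operations}

\subsection{Completeness and duality}

In this subsection, $L$ is a metrisable dualising object of $\CompOrd$.
We fix a compatible metric on $L$ and give powers of $L$ the supremum metric.
We let $F$ be a set of morphisms $L^n\to L$ with $1\leq n<\omega$; constants are regarded as unary operations.
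By a \emph{term} we mean a term operation of $\langle L;F\rangle$.

\begin{definition}
The set $F$ is \emph{complete} if, for each $n\geq1$, the $n$-ary terms are uniformly dense in $\hom(L^n,L)$.
\end{definition}

Let $\mathsf A_F$ be the category of non-empty uniformly closed subalgebras of powers of $\langle L;F\rangle$, with homomorphisms that are continuous for the supremum metrics.
Completeness is the exact condition for $F$ to give a duality.

\begin{proposition}\label{p:adequate}
The functor $\hom(-,L)\colon\CompOrd^\op\to\mathsf A_F$ is an equivalence if, and only if, $F$ is complete.
\end{proposition}

\begin{proof}
Let $F$ be complete.
By uniform continuity, every morphism $L^\kappa\to L$ with $\kappa\geq1$ is a uniform limit of terms.
So the objects of $\mathsf A_F$ are $\Sigma_L$-algebras, and its morphisms are $\Sigma_L$-homomorphisms.
Therefore the functor is full and faithful, and each object $A\subseteq L^S$ is isomorphic as an algebra to some $\hom(X,L)$.
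The projections $A\to L$ correspond to evaluations at the points of a subset $S'$ of $X$, and these evaluations separate the morphisms $X\to L$.
Thus the inclusion of the closure of $S'$ is an epimorphism, so $S'$ is dense.
The isomorphism is therefore an isometry.

Conversely, let the functor be an equivalence, and let $C_n$ be the uniform closure of the $n$-ary terms.
The object $C_n$ is free in $\mathsf A_F$ on the $n$ projections.
So is $\hom(L^n,L)$, since the morphisms from it to $\hom(X,L)$ correspond to the morphisms $X\to L^n$.
Hence the inclusion $C_n\subseteq\hom(L^n,L)$ is an isomorphism.
\end{proof}

\begin{remark}
On $I$, a single operation $\lambda$ of countable arity produces all uniform limits \cite[Chapter~6]{Abb}.
So, if $F$ is complete, $F\cup\{\lambda\}$ is a set of primitive operations for $\mathsf V_I$.
Note also that allowing infinitary members of $F$ would change nothing: each is a uniform limit of the finitary operations obtained from it by identifying variables.
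\end{remark}

\begin{notation}
Let $D\subseteq L^n$ be finite.
A function $D\to L$ is \emph{interpolable} if it is a limit of restrictions of terms.
A relation $\rho\subseteq L^k$ is \emph{preserved} by $F$ if it is a subalgebra of $L^k$.
The \emph{trivial} binary relations are $\emptyset$, $=$, $\leq$, $\geq$ and $L^2$.
\end{notation}

The interpolable functions on $D$ form a closed subalgebra of $L^D$.
Consequently, a composite of interpolable functions is interpolable, and a closed relation preserved by $F$ is closed under interpolable functions, whenever they are defined.
We use these facts without further mention.

\begin{lemma}\label{l:interpolation}\leavevmode
\begin{enumerate}
\item The set $F$ is complete if, and only if, every order-preserving function on a finite subset of some $L^n$ is interpolable.
\item The set $F$ preserves only trivial closed binary relations if, and only if, every order-preserving function on at most two points is interpolable.
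\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is necessary because $L$ is injective.
Conversely, let $f\colon L^n\to L$ be a morphism and let $\eps>0$.
By Lemma~\ref{l:basic}(2) and compactness, $L^n$ is covered by finitely many intervals $[a_j,b_j]$, each mapped by $f$ into the interior of an interval $K_j$ of diameter less than $\eps$.
Choose a term $t$ with $t(a_j),t(b_j)\in K_j$ for all $j$.
Then $t$ maps $[a_j,b_j]$ into $K_j$, so $t$ is within $\eps$ of $f$.

(2) For $x,y\in L^n$, the closure of $\{(t(x),t(y))\mid t\text{ a term}\}$ is preserved by $F$ and contains all pairs $(x_i,y_i)$.
If it is trivial, it contains every pair of values compatible with the order between $x$ and $y$.

Conversely, let $\rho\neq\emptyset$ be closed and preserved, and let $\rho'$ be the least trivial relation containing it.
Choose finitely many $(x_i,y_i)\in\rho$ that lie in no smaller trivial relation.
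Interpolation at the points $(x_i)_i$ and $(y_i)_i$ shows that $\rho=\rho'$.
\end{proof}

When the lattice operations are available, the classical argument applies to every $L$.

\begin{proposition}\label{p:lattice}
If $\lor$ and $\land$ are terms, then $F$ is complete if, and only if, it preserves only trivial closed binary relations.
\end{proposition}

\begin{proof}
A sublattice of a finite power of a lattice contains every tuple whose projections onto pairs of coordinates lie in the corresponding projections of the sublattice \cite{BP75}.
Apply this to the compact set of interpolable functions on a finite set $D$, and use Lemma~\ref{l:interpolation}.
\end{proof}

\subsection{Boolean gates are enough}

From now on $L=I$, and we do not assume that the lattice operations are terms.
The next lemma is where connectedness enters.
It shows that control over the values $0$ and $1$ gives control over all values.

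\begin{lemma}\label{l:core}
Suppose that the following are interpolable:
\begin{enumerate}
\item[(i)] every constant function on $\{0,1\}$;
\item[(ii)] the function $x\mapsto0$, $y\mapsto1$ on $\{x,y\}$, for all $x<y$;
\item[(iii)] the restrictions of $\lor$ and $\land$ to $\{0,1\}^2$.
\end{enumerate}
Then $F$ is complete.
\end{lemma}

\begin{proof}
Let $D\subseteq I^n$ be finite.
As terms are order-preserving, (i) shows that the constant functions on $D$ are interpolable.
Likewise, (ii) shows that the characteristic function of each set $\{x\in D\mid x_i\geq a\}$ is interpolable.
Every up-set of $D$ is a union of intersections of such sets.
So, by (iii), every order-preserving function $D\to\{0,1\}$ is interpolable.

\begin{claim}
For each $c\in I$, the function $(x,y)\mapsto c\cdot(x\lor y)$ on $\{0,1\}^2$ is interpolable.
\end{claim}
\begin{proof}[Proof of Claim]
Let $t$ be a term within $\eps$ of $\land$ on $\{0,1\}^2$.
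By the intermediate value theorem, there is $e\in I$ with $|t(e,1)-c|<\eps$.
Moreover, $t(e,0)\leq t(1,0)<\eps$.
As $t(e,-)$ is interpolable on $\{0,1\}$ and $\eps$ is arbitrary, the function $0\mapsto0$, $1\mapsto c$ is interpolable.
Compose it with $\lor$.
\end{proof}

We prove that every order-preserving $p\colon D\to I$ is interpolable, by induction on the number $k$ of its values.
The case $k=1$ is done.
Let $k\geq2$, and let $c'<c$ be the two largest values of $p$.
Given $\eps>0$, choose a term $t$ within $\eps$ of $c\cdot(x\lor y)$ on $\{0,1\}^2$.
Since $t$ is order-preserving,
\begin{equation}\label{e:flat}
|t(x,1)-c|<\eps\quad\text{for \emph{all} }x\in I.
\end{equation}

We know nothing about $t(-,0)$ except that it runs continuously from below $\eps$ to above $c-\eps$, but we can compensate for it in advance.
For $u\in[0,c]$, let $s(u)$ be the least $x$ with $t(x,0)\geq u$, and let $s(u)=1$ if there is none.
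The map $s$ is order-preserving, and
\begin{equation}\label{e:section}
|t(s(u),0)-u|<\eps\quad\text{for all }u\in[0,c].
\end{equation}

The function $q=s\circ(p\land c')$ is order-preserving and has fewer than $k$ values, so it is interpolable.
The characteristic function $\chi$ of the up-set $p^{-1}[\{c\}]$ is interpolable as well, and hence so is $t(q,\chi)$.
This last function is within $\eps$ of $p$: use \eqref{e:flat} where $\chi=1$, and \eqref{e:section} where $\chi=0$.
As $\eps$ is arbitrary, $p$ is interpolable.
We conclude by Lemma~\ref{l:interpolation}(1).
\end{proof}

\subsection{Main result: the completeness theorem}

An operation $f$ \emph{preserves} $\lor$ if $f(x\lor y)=f(x)\lor f(y)$ for all tuples $x$ and $y$.
Equivalently, it preserves the graph of $\lor$, a closed ternary relation.
The same terminology applies to $\land$.

\begin{theorem}[Completeness theorem]\label{t:completeness}
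A set $F$ of order-preserving continuous operations on $[0,1]$ is complete if, and only if, the following conditions hold.
\begin{enumerate}
\item[(a)] The only closed binary relations preserved by $F$ are the trivial ones.
\item[(b)] Some member of $F$ does not preserve $\lor$.
\item[(c)] Some member of $F$ does not preserve $\land$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (a) is necessary by Lemma~\ref{l:interpolation}.
Preservation of $\lor$ passes to terms and to their limits, while $\land$ does not preserve $\lor$.
So (b) is necessary, and dually so is (c).

Conversely, by (a), every order-preserving function on two points is interpolable.
This gives (i) and (ii) of Lemma~\ref{l:core}.
By (b), there are $f\in F$ and $x,y\in I^n$ with
\[
u:=f(x)\lor f(y)<f(x\lor y)=:v.
\]
Define $g\colon\{0,1\}^2\to I^n$ by
\[
g(0,0)=x\land y,\quad g(1,0)=x,\quad g(0,1)=y,\quad g(1,1)=x\lor y.
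\]
Since $I$ is a chain, each component $g_i$ is an order-preserving function of a single variable: the first if $x_i\geq y_i$, and the second otherwise.
Hence each $g_i$ is interpolable, and so is $f\circ g$.

This function takes the value $v$ at $(1,1)$, and values at most $u$ elsewhere.
Composing it with terms that send $u$ close to $0$ and $v$ close to $1$, we see that $\land$ is interpolable on $\{0,1\}^2$.
Dually, (c) shows that $\lor$ is.
Lemma~\ref{l:core} now applies.
\end{proof}

The three conditions are independent.
The set $\{\lor,\land\}$ violates only (a).
The operations preserving $\lor$ include $\lor$ and all unary morphisms, so they violate only (b); the dual example violates only (c).
In particular, the operations preserving $\lor$ form a maximal closed subclone, and so do those preserving $\land$.
No single operation $f$ is complete, because $x\mapsto f(x,\dots,x)$ has a fixed point $c$, and $f$ preserves $\{(c,c)\}$.

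When Boolean gates are visibly present, only two kinds of obstruction remain.
A \emph{tolerance} is a reflexive symmetric binary relation.

\begin{corollary}\label{c:tolerance}
Suppose that $\lor$ and $\land$ are interpolable on $\{0,1\}^2$.
Then $F$ is complete if, and only if, it preserves no closed subset other than $\emptyset$ and $I$, and no closed tolerance other than $=$ and $I^2$.
\end{corollary}

\begin{proof}
Necessity follows from (a), applied also to the diagonal of a subset.

Conversely, for each $x\in I$, the values $t(x)$ of the unary terms are dense in $I$.
Taking $x=1$, we find terms uniformly close to $0$.
Taking $x=0$ and composing, we obtain (i) of Lemma~\ref{l:core}.

For $x<y$, let $R$ be the closure of the set of pairs $(t(x),t(y))$; it contains the diagonal.
The pairs $(u,v)$ such that $u,v\in[a,b]$ for some $(a,b)\in R$ form a closed tolerance that is preserved by $F$ and contains $(x,y)$.
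This tolerance is therefore $I^2$, so $(0,1)\in R$.
This is (ii).
\end{proof}

\begin{example}
Let $x\oplus y=\min\{x+y,1\}$ and $x\odot y=\max\{x+y-1,0\}$, and let $c\in I$ be irrational.
Then $\{\oplus,\odot,c\}$ is complete.
Indeed, a set closed under $\oplus$ and $\odot$ is closed under addition modulo $1$, so the constant terms are dense.
For $x<y$, the map $z\mapsto z\odot(1-x)$, added to itself sufficiently often, sends $x$ to $0$ and $y$ to $1$.
Thus Lemma~\ref{l:core} applies, and the eight finitary operations of \cite[Chapter~7]{Abb} can be replaced by three.
\end{example}

\section{Compact Hausdorff spaces}\label{s:unordered}

The dual of the category of compact Hausdorff spaces is presented by all continuous operations on $I$.
In this section, $F$ is any set of continuous finitary operations on $I$, and interpolability is defined as before.
Pointwise and uniform approximation now differ, and we treat them in turn.

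\subsection{Three points are enough}

\begin{theorem}\label{t:three}
If every function on at most three points of any $I^n$ is interpolable, then every function on a finite subset of any $I^n$ is interpolable.
\end{theorem}

\begin{proof}
Let $N\geq4$, and assume the conclusion for fewer than $N$ points.
We first record a consequence.
\begin{quote}
$(*)$ Let $m<N$, and let $B\subseteq I^m$ be a non-empty closed subalgebra in which any two coordinates are separated by some element. Then $B=I^m$.
\end{quote}
Indeed, finitely many separating elements of $B$ are the columns of a matrix with $m$ distinct rows, and we may interpolate on these rows.

Let $A\subseteq I^N$ be the set of interpolable functions on $N$ given points.
By the inductive hypothesis and compactness, any $N-1$ coordinates of an element of $A$ can be prescribed.
Call a pair of indices $\{i,j\}$ \emph{free} if $A$ contains every tuple $a$ with $a_i=a_j$.

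\begin{claim}
Every pair is free.
\end{claim}
\begin{proof}[Proof of Claim]
Apply $(*)$ to $\{a\in A\mid a_i=a_j\}$, with the coordinate $j$ deleted.
Two remaining coordinates $k$ and $l$ are separated whenever $\{i,j,k,l\}$ has fewer than $N$ elements.
This settles the case $N\geq5$.
For $N=4$, it shows that $\{i,j\}$ is free as soon as some $a\in A$ has $a_i=a_j$ and $a_k\neq a_l$, where $\{k,l\}$ is the complementary pair.

If one pair is free, all are.
Indeed, if $\{1,2\}$ is free, the tuples $(0,0,0,1)$ and $(0,0,1,0)$ show that $\{1,3\}$, $\{2,3\}$, $\{1,4\}$ and $\{2,4\}$ are free.
Then $(0,1,0,0)\in A$, so $\{3,4\}$ is free.

Suppose, by way of contradiction, that no pair is free.
Then, in every element of $A$, the equality of two coordinates forces the equality of the other two.
Prescribing the first three coordinates, we find that $A$ contains $(0,1,0,1)$ and all tuples $(x,x,x',x')$.
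Hence, for every binary term $t$,
\[
\big(t(x,0),\,t(x,1),\,t(x',0),\,t(x',1)\big)\in A.
\]
So the continuous function $x\mapsto t(x,1)-t(x,0)$ vanishes everywhere if it vanishes somewhere, and therefore has constant sign.

Choose $t$ with $(t(0,0),t(0,1),t(1,0))$ within $\eps<\frac12$ of $(0,1,1)$.
The sign is then positive, so $t(1,1)>t(1,0)>1-\eps$.
Letting $\eps$ tend to $0$, we obtain $(0,1,1,1)\in A$, a contradiction.
\end{proof}

Now let $a\in I^N$.
After renumbering, we may assume $a_1\leq\dots\leq a_N$.
Choose a term $t$ with $(t(0,0),t(1,0),t(1,1))$ within $\eps$ of $(a_1,a_2,a_N)$.
For $k\geq3$, the intermediate value theorem gives $y_k$ with $|t(1,y_k)-a_k|<\eps$.
The tuples $x=(0,1,1,\dots,1)$ and $y=(0,0,y_3,\dots,y_N)$ each have two equal coordinates, so they lie in $A$ by the Claim.
Thus $t(x,y)\in A$, and this tuple is within $\eps$ of $a$.
As $A$ is closed, $a\in A$.
\end{proof}

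The number three cannot be lowered: the unary continuous operations interpolate at any two points, but they do not interpolate $\land$ on $\{0,1\}^2$.

\subsection{Uniform approximation}

An operation is \emph{unate} if, in each of its variables, it is either always order-preserving or always order-reversing.
Examples are $\lor$, $\land$, $\oplus$, $\odot$, multiplication, $1-x$ and truncated subtraction.

\begin{lemma}\label{l:corner}
Let $J$ be connected, and let $f\colon I\times J\to I$ be continuous and depend on both variables.
Then there are $x_0,x_1\in I$ and $z_0,z_1\in J$ with $f(x_1,z_0)=f(x_0,z_1)\neq f(x_0,z_0)$.
\end{lemma}

\begin{proof}
Suppose not.
Then the intervals $H(z)=f[I\times\{z\}]$ and $V(x)=f[\{x\}\times J]$ meet only in $f(x,z)$.
Let $W$ be the non-empty open set of those $x$ for which $V(x)$ is not a point.
For $x\in W$, the value $f(x,z)$ must be an endpoint of $H(z)$.
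Hence each $f(-,z)$ is constant on a component $K$ of $W$, and also on its closure.
So $f(x,-)$ is one and the same non-constant function for all $x$ in the closure of $K$.
Thus $K$ is closed as well as open, and $K=I$.
This means that $f$ does not depend on its first variable, a contradiction.
\end{proof}

\begin{theorem}\label{t:unate}
Let $F$ be a set of unate continuous operations on $[0,1]$.
Every continuous finitary operation is a uniform limit of terms if, and only if, the following conditions hold.
\begin{enumerate}
\item[(a)] The only closed binary relations preserved by $F$ are $\emptyset$, $=$ and $I^2$.
\item[(b)] Some member of $F$ depends on at least two variables.
\item[(c)] Some constant is a uniform limit of terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is clear.
For the converse, let $C$ be the uniform closure of the set of terms.
It is closed under composition.
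As in Lemma~\ref{l:interpolation}(2), condition (a) makes every function on two points interpolable.
By (c), it follows that $C$ contains all constants.
We show that the set $C^+$ of order-preserving members of $C$ satisfies the hypotheses of Lemma~\ref{l:core}; (i) has just been checked.

Sort the occurrences of variables in a term $t$ by the parity of the number of order-reversing places above them.
This writes $t(x)=s(x,x)$, where the term $s$ is order-preserving in its first block of variables and order-reversing in the second.
For every tuple $c$, we have $s(-,c)\in C^+$.

Let $x<y$, and choose $t$ with $t(x)<\eps$ and $t(y)>1-\eps$.
Then $s(x,x)<\eps$ and $s(y,x)\geq s(y,y)>1-\eps$.
This gives (ii).

By (b), Lemma~\ref{l:corner} applies to some $f\in F$, with $J$ a power of $I$.
Compose $f$ with functions on two points, both before and after.
We find that the function with values $0,1,1$ at $(0,0),(1,0),(0,1)$ is interpolable.
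Let $t$ be within $\eps$ of it.
Then $s(-,(0,0))$ agrees with $t$ at $(0,0)$ and is at least $t$ everywhere.
Being order-preserving, it is within $\eps$ of $\lor$ on $\{0,1\}^2$.
The dual argument, with $s(-,(1,1))$, treats $\land$.
This gives (iii).

By Lemma~\ref{l:core}, $C$ contains $\lor$ and $\land$.
So its $n$-ary members form a uniformly closed lattice of continuous functions on $I^n$ that approximates any values at any two distinct points.
By Stone's theorem \cite[Theorem~1]{Sto48}, it contains all continuous functions $I^n\to I$.
\end{proof}

\begin{example}
Unateness cannot be dropped.
Let $h$ be the piecewise linear map through $(0,0)$, $(\frac13,\frac23)$, $(\frac23,\frac13)$ and $(1,1)$, and let $F$ consist of all $h\circ\psi$ with $\psi\colon I^n\to I$ continuous.
Every term is a projection or belongs to $F$.
Since $h$ is surjective, $F$ contains all constants and interpolates on all finite sets, so (a), (b) and (c) hold.

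However, no term is uniformly within $\frac16$ of $x^2$.
This is clear for the identity.
If $h\circ\psi$ were, then $\psi(0)<\frac13$ and $\psi(1)>\frac23$.
So there would be $x<x'$ with $\psi(x)=\frac13$ and $\psi(x')=\frac23$, which gives $x^2>\frac12>x'^2$, a contradiction.
\end{example}

\section{Conclusions}

We have determined all varieties dual to compact ordered spaces, and all dualising objects for separated metric compact Hausdorff spaces.
On the unit interval, the only totally ordered dualising object of $\CompOrd$, we have also determined all adequate sets of operations.

Two questions remain open.
For dualising objects other than the interval, our criterion (Proposition~\ref{p:lattice}) requires the lattice operations to be terms.
Without them, can completeness be tested by relations of bounded arity, for instance on $I^2$?
In the unordered case, we do not know whether interpolation at two points, together with an operation depending on two variables, already implies interpolation at three.
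By Theorem~\ref{t:unate}, it does for unate operations in the presence of a constant.

\begin{thebibliography}{99}\small

\bibitem{Abb19} M.~Abbadini, The dual of compact ordered spaces is a variety, \emph{Theory Appl. Categ.} 34 (2019), 1401--1439.

\bibitem{Abb} M.~Abbadini, \emph{On the axiomatisability of the dual of compact ordered spaces}, Ph.D.\ thesis, Universit\`a degli Studi di Milano, arXiv:2501.06772.

\bibitem{AH26} M.~Abbadini and D.~Hofmann, The dual of separated metric compact Hausdorff spaces is an infinitary variety of algebras, arXiv:2611.20113.

\bibitem{AR20} M.~Abbadini and L.~Reggio, On the axiomatisability of the dual of compact ordered spaces, \emph{Appl. Categ. Structures} 28 (2020), 921--934.

\bibitem{ABERS55} M.~Ayer, H.~D.~Brunk, G.~M.~Ewing, W.~T.~Reid and E.~Silverman, An empirical distribution function for sampling with incomplete information, \emph{Ann. Math. Statist.} 26 (1955), 641--647.

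\bibitem{BP75} K.~A.~Baker and A.~F.~Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, \emph{Math. Z.} 143 (1975), 165--174.

\bibitem{Bal67} R.~Balbes, Projective and injective distributive lattices, \emph{Pacific J. Math.} 21 (1967), 405--420.

\bibitem{BB67} B.~Banaschewski and G.~Bruns, Categorical characterization of the MacNeille completion, \emph{Arch. Math.} 18 (1967), 369--377.

\bibitem{BM26} G.~Bezhanishvili and P.~J.~Morandi, Generalizing Gelfand duality to Nachbin spaces, arXiv:2601.18807.

\bibitem{Bor94} F.~Borceux, \emph{Handbook of categorical algebra 2}, Cambridge University Press, 1994.

\bibitem{GHK03} G.~Gierz, K.~H.~Hofmann, K.~Keimel, J.~D.~Lawson, M.~Mislove and D.~S.~Scott, \emph{Continuous lattices and domains}, Cambridge University Press, 2003.

\bibitem{HNN18} D.~Hofmann, R.~Neves and P.~Nora, Generating the algebraic theory of $C(X)$: the case of partially ordered compact spaces, \emph{Theory Appl. Categ.} 33 (2018), 276--295.

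\bibitem{Hu69} T.-K.~Hu, Stone duality for primal algebra theory, \emph{Math. Z.} 110 (1969), 180--198.

\bibitem{Hu71} T.-K.~Hu, On the topological duality for primal algebra theory, \emph{Algebra Universalis} 1 (1971), 152--154.

\bibitem{Jew63} R.~I.~Jewett, A variation on the Stone--Weierstrass theorem, \emph{Proc. Amer. Math. Soc.} 14 (1963), 690--693.

\bibitem{Lar94} B.~Larose, A completeness criterion for isotone operations on a finite chain, \emph{Acta Sci. Math. (Szeged)} 59 (1994).

\bibitem{dLK63} K.~de Leeuw and Y.~Katznelson, Functions that operate on non-self-adjoint algebras, \emph{J. Analyse Math.} 11 (1963), 207--219.

\bibitem{MR17} V.~Marra and L.~Reggio, Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$, \emph{Adv. Math.} 307 (2017), 253--287.

\bibitem{McW69} M.~M.~McWaters, A note on topological semilattices, \emph{J. London Math. Soc. (2)} 1 (1969), 64--66.

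\bibitem{Nac65} L.~Nachbin, \emph{Topology and order}, Van Nostrand, 1965.

\bibitem{Ros70} I.~G.~Rosenberg, \"Uber die funktionale Vollst\"andigkeit in den mehrwertigen Logiken, \emph{Rozpravy \v{C}eskoslovensk\'e Akad. V\v{e}d} 80 (1970), 3--93.

\bibitem{RS84} I.~G.~Rosenberg and L.~Szab\'o, Local completeness I, \emph{Algebra Universalis} 18 (1984), 308--326.

\bibitem{Sco72} D.~S.~Scott, Continuous lattices, in \emph{Toposes, algebraic geometry and logic}, Lecture Notes in Math.\ 274, Springer, 1972, 97--136.

\bibitem{Sto48} M.~H.~Stone, The generalized Weierstrass approximation theorem, \emph{Math. Mag.} 21 (1948), 167--184 and 237--254.

\bibitem{Woj39} M.~Wojdys{\l}awski, R\'etractes absolus et hyperespaces des continus, \emph{Fund. Math.} 32 (1939), 184--192.

\end{thebibliography}

\end{document}
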